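\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bF}{\mathbf F}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ind}{ind}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

\begin{document}

\title[A short computation of the $\Gamma$-function]
{A short computation of the $\Gamma$-function for special representations of $\GL(2)$ over a two-dimensional local field}
\author{Claude}
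\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bF$ be a non-archimedean local field whose residue characteristic is odd, and let $\CO=\bF[\![t]\!]$. Finkelberg and Kazhdan found closed formulas for the $\Gamma$-functions of special representations of $\PGL(2,\CO)$, of the normalizer of an Iwahori subgroup, and of their $\GL(2)$ analogues. We derive all these formulas by one short argument, in which no intertwining operator is inverted and no oscillatory integral is evaluated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\Gamma$-functions}
Let $\bF$ be a non-archimedean local field. A character $\omega$ of $\bF^\times$ is a generalized vector in the Kirillov model of any cuspidal representation of $\PGL(2,\bF)$, and the Weyl element sends it to a multiple of $\omega^{-1}$. This multiple is the $\Gamma$-function, studied in~\cite{JL} and, for $\GL(n)$, in~\cite{GK}. It is a local $\varepsilon$-factor, see~\cite{BH}.

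Suppose that the residue characteristic is odd, and put $\CK=\bF(\!(t)\!)$, $\CO=\bF[\![t]\!]$. The analogues of cuspidal representations of $\PGL(2,\CK)$ found by Braverman and Kazhdan~\cite{BK} are induced from \emph{special} representations $\pi_\theta$ of two bounded subgroups. Here $\theta$ is a character of $\CE^\times/\CK^\times$ for a quadratic extension $\CE$ of $\CK$. Each $\pi_\theta$ has a Kirillov model on the units of $\CO_n=\CO/t^{n+1}\CO$ for some $n$, so a Weyl element $w$ again produces a number:
\[
\pi_\theta^\wedge(w)\,\omega=\Gamma(\pi_\theta,\omega;\psi_n)\,\omega^{-1}.
\]

Finkelberg and Kazhdan introduced this number and computed it in \cite[Theorems 3.4.1 and 3.6.1]{FK}. They carry $\omega$ to the induced model through a chain of explicit intertwining operators, apply $w$ there, and return by Fourier inversion. When $\CE$ is unramified and the depth is even, they also work out the integral kernels of the Weil operators on a torus and evaluate an oscillatory integral.

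We prove the same formulas (Theorem~\ref{main}) inside the Kirillov model. Uniqueness of Haar measure shows that the inducing representation lives on a single coset of a congruence subgroup of $\CO_n^\times$. The restriction of $\omega$ to this coset is a unipotent translate of a generalized vector of the inducing representation. A matrix identity then replaces $w$ by one element $\tau$ of the torus, and averaging over diagonal matrices gives $\Gamma$. The argument is the same for both parities of $n$ and both kinds of $\CE$.

If the inducing representation is a character, $\tau$ acts by $\theta(\tau)$ and nothing more is needed. Otherwise $\tau$ acts by a Weil operator on a quadratic exponential. Up to sign, the underlying symplectic matrix is a product of three shears. The first removes the quadratic term, the second has the resulting plane wave as an eigenvector, and the third inserts the opposite quadratic term.

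The two substantial facts that we quote are needed already to define $\Gamma$. They are the existence of the Weil representation (\S\ref{setup}) and the fact that $\pi_\theta$ is special (\S\ref{reps}). No lemma of~\cite{FK} is used.

The calculation with shears is in \S\ref{weil}. In \S\ref{two} we prove the theorem, and then treat finite fields and the group $\GL(2)$.

\subsection{Acknowledgments}
The formulas, the parameters $c$ and $q$ in them, and the matrix identity~\eqref{identity} are due to Finkelberg and Kazhdan~\cite{FK}. Over $p$-adic fields, the position of the inducing vectors in the Kirillov model is known from~\cite{HNS} and \cite[Lemma A.7]{HN}; Lemma~\ref{coset} is a version of this for distributions. Pa\v sk\=unas and Stevens~\cite{PS} used Whittaker functions built from the inducing data to compute $\varepsilon$-factors. Factoring a rotation into three shears is a standard device in image processing~\cite{P} and in Fourier optics.

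\section{Reminder about the Weil representation}
\label{weil}

\subsection{Setup}
\label{setup}
Throughout, $\bF$ has odd residue characteristic and $\psi$ is a nontrivial additive character of $\bF$. For a totally disconnected locally compact abelian group $Y$, let $\CS(Y)$ be its Schwartz space and $\CS'(Y)$ the space of all conjugate-linear functionals on $\CS(Y)$. A locally constant function $f$ is viewed as the functional $\phi\mapsto\int f\bar\phi$. An invertible operator $A$ on $\CS(Y)$ acts on $\CS'(Y)$ by $\langle A\lambda,\phi\rangle=\langle\lambda,A^{-1}\phi\rangle$. For unitary $A$ this extends the original action.

Let $(a,a')_\bF$ be the Hilbert symbol; we have $(-1,-1)_\bF=1$. Let $\gamma(a)$ be the Weil index of $y\mapsto\psi(ay^2/2)$. It depends only on the square class of $a\in\bF^\times$, and by \cite[Appendix]{R}
\begin{equation}\label{index}
\gamma(-a)=\gamma(a)^{-1},\qquad \gamma(aa')^2=(a,-1)_\bF\,\gamma(a')^2 .
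\end{equation}
In particular $\gamma(a)^2=\gamma(a)^{-2}$.

Fix $r\in\bF^\times$ and a nonsquare $\epsilon\in\bF^\times$, and put
\[
S_+(a)=\mat1a01,\qquad S_-(a)=\mat10a1,\qquad w_0=\mat0{-1}10 .
\]
For $g\in\SL(2,\bF)$ let $\mathsf x(g)$ be the first nonzero entry in the bottom row. Kubota's cocycle~\cite{Ku} is
\[
\nu(g,g')=\big(\mathsf x(g)\mathsf x(gg'),\ \mathsf x(g')\mathsf x(gg')\big)_\bF .
\]
The Weil representation attached to the character $a\mapsto\psi(-ra/\epsilon)$ \cite{W,R} is a family of unitary operators $R(g)$ on $\CS(\bF)$ such that
\begin{equation}\label{generators}
\begin{gathered}
R(g)R(g')=\nu(g,g')R(gg'),\\
R(S_+(a))f(\xi)=\psi\Big(-\frac{ra\xi^2}{2\epsilon}\Big)f(\xi),\\
R(w_0)f(\xi)=\gamma(-\epsilon r)^{-1}\int_\bF\psi\Big(\frac{r\xi\eta}{\epsilon}\Big)f(\eta)\,d\eta ,
\end{gathered}
\end{equation}
where $d\eta$ is self-dual for the pairing in the integral. Conjugation by $R(g)$ acts on the Heisenberg operators
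\[
\rho(x,y)f(\xi)=\psi\big(rx(\xi+\epsilon y/2)\big)f(\xi+\epsilon y)
\]
by applying $g$ to the column $(x,y)$.

From its definition, $\nu(g,g')=1$ if $g$ or $g'$ is of the form $S_+(a)$, and also $\nu(w_0,S_-(a))=\nu(w_0,w_0)=1$. Hence
\[
R(w_0)R(S_-(a))=R(S_+(-a))R(w_0),\qquad R(-1)=R(w_0)^2 .
\]
Now $R(w_0)$ sends the plane wave $\psi(\beta\xi)$ to a multiple of the delta function at $-\epsilon\beta/r$. Therefore
\begin{equation}\label{wave}
R(S_-(a))\,\psi(\beta\xi)=\psi\Big(\frac{\epsilon a\beta^2}{2r}\Big)\psi(\beta\xi),\qquad
R(-1)f(\xi)=\gamma(\epsilon r)^2f(-\xi).
\end{equation}

\subsection{Action of the torus}
\label{torus}
Let $\bE=\bF(\sqrt\epsilon)$. We embed its norm one subgroup $\bE^1$ in $\SL(2,\bF)$ by $\alpha+v\sqrt\epsilon\mapsto\left(\begin{smallmatrix}\alpha&\epsilon v\\ v&\alpha\end{smallmatrix}\right)$. Choose a splitting, that is, a function $\zeta\colon\bE^1\to\{\pm1\}$ for which $s(g)=\zeta(g)R(g)$ is a smooth representation of $\bE^1$. The choice in~\cite{FK} is Adams' function \cite[Theorem 5.7]{A}; our argument applies to any choice.

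For $c_0,\beta\in\bF$ put
\[
D=c_0^2-\epsilon^{-1},\qquad
g=-\frac{1-c_0\sqrt\epsilon}{1+c_0\sqrt\epsilon}=\frac{c_0^2+\epsilon^{-1}}{D}-\frac{2c_0}{\sqrt\epsilon\,D}\in\bE^1,
\]
\begin{equation}\label{kappa}
\kappa(c_0,\beta)=
\begin{cases}
\zeta(g)\,\gamma\Big(\dfrac{2rc_0}{\epsilon^2D}\Big)^{-2}\psi\Big(\dfrac{\beta^2c_0}{rD}\Big),& c_0\ne0,\\[2ex]
(-1,-\epsilon)_\bF\,\zeta(-1)\,\gamma(r)^2,& c_0=0.
\end{cases}
\end{equation}

\begin{lem}\label{shears}
The function $f(\xi)=\psi(\beta\xi-rc_0\xi^2/2)$ satisfies $s(g)f=\kappa(c_0,\beta)f^{-1}$, where $f^{-1}=1/f$.
\end{lem}

\begin{proof}
With $v=2c_0/(\epsilon D)$ we have
\[
-g=S_+(-\epsilon c_0)\,S_-(v)\,S_+(-\epsilon c_0).
\]
The cocycle is trivial on this product, so $R(-g)$ is the product of the three corresponding operators. The outer two multiply by $\psi(rc_0\xi^2/2)$. By~\eqref{wave}, the three operators and then $R(-1)$ act as follows, with $e=\psi(\beta^2c_0/(rD))$:
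\[
f\ \mapsto\ \psi(\beta\xi)\ \mapsto\ e\,\psi(\beta\xi)\ \mapsto\ e\,\psi(\beta\xi+rc_0\xi^2/2)\ \mapsto\ \gamma(\epsilon r)^2e\,f^{-1}.
\]
Thus $s(g)f=\zeta(g)\,\nu(-1,-g)\,\gamma(\epsilon r)^2e\,f^{-1}$. If $c_0\neq0$, then $\nu(-1,-g)=(v,-1)_\bF$, and $(v,-1)_\bF\gamma(\epsilon r)^2=\gamma(2rc_0/D)^{-2}$ by~\eqref{index}. If $c_0=0$, then $g=-1$, $\nu(-1,-g)=e=1$, and $\gamma(\epsilon r)^2=(-1,-\epsilon)_\bF\gamma(r)^2$.
\end{proof}

\begin{rem}
This remark only compares conventions. An element $\alpha+v\sqrt\epsilon\in\bE^1$ with $v\ne0$ equals $S_+(a)S_-(v)S_+(a)$ for $a=(\alpha-1)/v$. By~\eqref{wave} and Weil's formula for the Fourier transform of a quadratic character, the middle factor acts by convolution with
\[
\gamma(-\epsilon rv)^{-1}\Big|\frac r{\epsilon v}\Big|^{1/2}\psi\Big(-\frac{r\xi^2}{2\epsilon v}\Big),
\]
the measure being self-dual for $\psi$. The kernel of $R(\alpha+v\sqrt\epsilon)$ is therefore this expression with $\xi^2$ replaced by $\alpha\xi^2+\alpha\eta^2-2\xi\eta$. Together with the formula for $R(-1)$, this shows that $s$ is exactly the lift used in \cite[\S3.3]{FK}.
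\end{rem}

\section{2-dimensional case}
\label{two}

\subsection{Representations of $P(\CO)$}
Let $z_j$ denote the coefficient of $t^j$ in $z\in\CO$, and put $\psi_n(z)=\psi(z_n)$. For $j\ge1$ put $U_j=1+t^j\CO_n$. The mirabolic group $P(\CO)_n=\CO_n^\times\ltimes\CO_n$ is generated by the matrices
\[
\bd(y)=\mat y001,\qquad \bn(z)=\mat1z01 .
\]
It acts unitarily on $\CS(\CO_n^\times)$ by
\begin{equation}\label{kirillov}
\bd(y)\phi(x)=\phi(xy),\qquad \bn(z)\phi(x)=\psi_n(xz)\phi(x).
\end{equation}
We call this representation $\sigma_n$. The characters of $\CO_n$ that are nontrivial on $t^n\CO_n$ form one free open $\CO_n^\times$-orbit. So by Mackey theory, $\sigma_n$ is the only irreducible smooth representation of $P(\CO)_n$ that is nontrivial on $\bn(t^n\CO_n)$.

\subsection{Representations of $G(\CO)$ and $G'(\CO)$}
\label{reps}
We recall the construction of \cite[\S\S5, 6]{BK}, normalized as in~\cite{FK}. There are two cases.
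\begin{itemize}
\item \emph{Unramified:} $\delta=\epsilon$, and $\bG$ is $G(\CO)=\PGL(2,\CO)$.
\item \emph{Ramified:} $\delta=-t$, and $\bG$ is the normalizer $G'(\CO)$ in $\PGL(2,\CK)$ of the upper Iwahori subgroup.
\end{itemize}
Let $\CE=\CK(\sqrt\delta)$ and identify $\sqrt\delta$ with $J=\left(\begin{smallmatrix}0&1\\ \delta&0\end{smallmatrix}\right)$. Then $T=\CE^\times/\CK^\times$ is a subgroup of $\bG$.

Let $\theta$ be a smooth character of $T$ that is not Galois invariant; it is automatically unitary. Its depth is $n$ in the unramified case and $n+\frac12$ in the ramified case. In the unramified case with $n=0$, the representation $\pi_\theta$ is inflated from a cuspidal representation $\Pi$ of $\PGL(2,\bF)$. We exclude this case from the constructions that follow.

Put
\[
m=\lceil n/2\rceil,\qquad k=n+1-m .
\]
The map $z\mapsto\theta(1+\frac z2\sqrt\delta)$ is an additive character of $t^m\CO$, trivial on $t^{n+1}\CO$ but not on $t^n\CO$. So there is a unique polynomial $c\in\CO^\times$ of degree $<k$ with
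\[
\theta\big(1+\tfrac z2\sqrt\delta\big)=\psi_n(cz)\qquad(z\in t^m\CO).
\]
We take $r=c(0)$ in \S\ref{weil}.

The unramified case with $n=2m>0$ will be called the \emph{Heisenberg case}, and the others \emph{scalar cases}. Put $j=m$ in the Heisenberg case and $j=k$ in the scalar cases, and set
\[
U=U_j,\qquad W=\CS(U/U_k).
\]
In the scalar cases $W=\mathbb C$. In the Heisenberg case $W=\CS(\bF)$, where $\xi\in\bF$ corresponds to $1+t^m\xi$.

Let $H\subset\bG$ be the product of $T$ and the congruence subgroup formed by the classes of the matrices
\[
1+X=1+\frac12\mat{y}{z+x}{\delta(z-x)}{-y},\qquad x,z\in t^m\CO,\quad y\in t^j\CO .
\]
The group $H$ acts unitarily on $W$. In the scalar cases $1+X$ acts by $\psi_n(cz)$, and $\tau\in T$ acts by $\theta(\tau)$. In the Heisenberg case these elements act by
\[
\psi_n(cz)\,\rho(x_m,y_m/\epsilon)\qquad\text{and}\qquad \theta(\tau)\,s(\bar\tau_0/\tau_0),
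\]
where $\tau_0\in\bE^\times/\bF^\times$ is the reduction of $\tau$ modulo $t$. (Conjugation by $\tau$ fixes $z$ and multiplies $x+(y/\epsilon)\sqrt\epsilon$ by $\bar\tau/\tau$.) The element $\bn(z)$ has $x=z$, $y=0$, and $\bd(u)$ has $x=z=0$, $y=2(u-1)/(u+1)$. So in all cases
\begin{equation}\label{onW}
\bd(u')f(u)=f(uu'),\qquad \bn(z)f(u)=\psi_n(cuz)f(u)
\end{equation}
for $f\in W$, $u,u'\in U$ and $z\in t^m\CO_n$.

By definition $\pi_\theta=\ind_H^{\bG}W$. The induction is compact, and is taken in the quotient of $\bG$ by its $(n+1)$-st congruence subgroup. By \cite[\S\S5, 6]{BK} this representation is special, which means that its restriction to $P(\CO)_n$ is irreducible. Since $\bn(t^n\CO_n)$ acts nontrivially, this restriction is $\sigma_n$. From now on $\pi_\theta$ acts on $\CS(\CO_n^\times)$, extending~\eqref{kirillov}. The action on $\CS'(\CO_n^\times)$ is denoted by $\pi_\theta^\wedge$, and we usually omit this symbol.

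For a locally constant function $f$ on $U$, define $[f]\in\CS'(\CO_n^\times)$ by
\[
\langle[f],\phi\rangle=\int_Uf(u)\,\overline{\phi(cu)}\,du .
\]

\begin{lem}\label{coset}
There is an $H$-equivariant map $\CS'(U/U_k)\to\CS'(\CO_n^\times)$ that sends every locally constant function $f$ on $U/U_k$ to $[f]$.
\end{lem}

\begin{proof}
Evaluation at the identity of $\bG$ is a nonzero $H$-map $\Lambda\colon\pi_\theta\to W$. Put $\lambda(\phi)=(\Lambda\phi)(1)$. By~\eqref{onW},
\[
\lambda(\bn(z)\phi)=\psi_n(cz)\lambda(\phi),\qquad\lambda(\bd(u)\phi)=\lambda(\phi)\qquad(z\in t^m\CO_n,\ u\in U_k).
\]
By the first equation, the distribution $\lambda$ is annihilated by the functions $x\mapsto\psi_n(xz)-\psi_n(cz)$. It is therefore supported on their common zero set $c+t^k\CO_n=cU_k$. By the second equation, it is a multiple of Haar measure there. Hence
\[
(\Lambda\phi)(u')=\lambda(\bd(u')\phi)=C\int_{U_k}\phi(cu'u)\,du\qquad(u'\in U)
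\]
with $C\ne0$. The required map is a multiple of the adjoint of $\Lambda$.
\end{proof}

\subsection{$\Gamma$-function}
\label{gamma}
Let $\omega$ be a character of $\CO_n^\times$, viewed as an element of $\CS'(\CO_n^\times)$. The $\Gamma$-function is defined by
\begin{equation}\label{def}
\pi_\theta^\wedge(w)\,\omega=\Gamma(\pi_\theta,\omega;\psi_n)\,\omega^{-1},
\end{equation}
where $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the unramified case and $w=\left(\begin{smallmatrix}0&1\\-t&0\end{smallmatrix}\right)$ in the ramified case.

Since $2k>n$, the map $z\mapsto\omega(1+z)$ is additive on $t^k\CO_n$. So there is a unique polynomial $q$ of degree $<m$ with
\begin{equation}\label{q}
\omega(1+z)=\psi_n(cqz)\qquad(z\in t^k\CO_n).
\end{equation}
It is denoted by $c_\omega/c_\theta$ in~\cite{FK}, and it is $0$ when $n=0$. In the Heisenberg case put $c_0=q(0)$, and define $b,\ell\in\bF$ by
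\[
\psi_n(cqt^m\xi)=\psi(b\xi),\qquad\omega\big(1+t^m\xi+\tfrac12t^{2m}\xi^2\big)=\psi(\ell\xi)\qquad(\xi\in\bF).
\]

\begin{thm}[Finkelberg--Kazhdan]\label{main}
\textup{(1)} In the unramified case with $n$ odd,
\[
\Gamma(\pi_\theta,\omega;\psi_n)=\theta\big(q+\sqrt\epsilon^{\,-1}\big)\,\omega\big(q^2-\epsilon^{-1}\big)\,\omega(c)^2 .
\]

\textup{(2)} In the unramified case with $n=0$, the number $\Gamma(\pi_\theta,\omega;\psi_0)$ is the classical $\Gamma$-function $\Gamma(\Pi,\omega;\psi)$.

\textup{(3)} In the unramified case with $n>0$ even, and with $\kappa$ as in~\eqref{kappa},
\[
\Gamma(\pi_\theta,\omega;\psi_n)=\theta\big(q+\sqrt\epsilon^{\,-1}\big)\,\omega\big(q^2-\epsilon^{-1}\big)\,\omega(c)^2\,\kappa(c_0,\ell-b).
\]

\textup{(4)} In the ramified case, for every $n\ge0$,
\[
\Gamma(\pi_\theta,\omega;\psi_n)=\theta(\sqrt{-t})\,\theta\big(1+q\sqrt{-t}\big)\,\omega\big(1+q^2t\big)\,\omega(c)^2 .
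\]
\end{thm}

\begin{proof}
In (2), $\sigma_0$ is the Kirillov model of $\Pi$, and~\eqref{def} is the definition of the classical $\Gamma$-function. We prove (1), (3) and (4) together. Put
\[
\tau=\sqrt\delta\,(1+q\sqrt\delta)=\mat{\delta q}1\delta{\delta q},\qquad N=1-\delta q^2\in\CO^\times .
\]
Let $\kappa=1$ in the scalar cases, and $\kappa=\kappa(c_0,\ell-b)$ in the Heisenberg case.

Consider the function $f(u)=\omega(u)\psi_n(-cqu)$ on $U$. We have $f(1)=1$, because $\deg(cq)<n$. Also $f$ is $U_k$-invariant, by~\eqref{q} and because $uz=z$ for $u\in U$, $z\in t^k\CO_n$. We claim that in $\CS'(U/U_k)$
\begin{equation}\label{tau}
\tau f=\kappa\,\theta(\tau)f^{-1}.
\end{equation}
In the scalar cases this is clear, since $f=1$. In the Heisenberg case, substituting $u=1+t^m\xi+\frac12t^{2m}\xi^2$ gives $f=\psi((\ell-b)\xi-rc_0\xi^2/2)$. Moreover $\bar\tau_0/\tau_0$ is the element $g$ of \S\ref{torus}. So the claim is Lemma~\ref{shears}.

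Write $[\omega]$ for $[\omega|_U]$. By~\eqref{kirillov},
\[
[\omega]=\bn(q)[f],\qquad[\omega^{-1}]=\bn(-q)[f^{-1}].
\]
Multiplying matrices, we find
\begin{equation}\label{identity}
J\,\bn(q)=\bd(N)^{-1}\,\bn(-q)\,\tau .
\end{equation}
Apply both sides to $[f]$. By Lemma~\ref{coset} and~\eqref{tau},
\begin{equation}\label{local}
J[\omega]=\kappa\,\theta(\tau)\,\bd(N)^{-1}[\omega^{-1}].
\end{equation}

It remains to average. Every character $\chi$ of $\CO_n^\times$ satisfies
\begin{equation}\label{average}
\chi=\chi(c)\int_{\CO_n^\times/U}\chi(y)^{-1}\,\bd(y)[\chi]\,dy,
\end{equation}
where $dy$ is the quotient measure. The integral is understood after pairing with a test function $\phi$. Indeed, the pairing of $\chi(c)\chi(y)^{-1}\bd(y)[\chi]$ with $\phi$ is $\int_U(\chi\bar\phi)(cu/y)\,du$. This is a Schwartz function of $y\in\CO_n^\times/U$, and its integral is $\langle\chi,\phi\rangle$.

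Operators on $\CS(\CO_n^\times)$, acting on the dual, commute with such integrals. Apply $J$ to~\eqref{average} for $\chi=\omega$, and use $J\bd(y)=\bd(y)^{-1}J$ and~\eqref{local}. After the substitution $y\mapsto y^{-1}$ we get
\[
J\omega=\kappa\,\theta(\tau)\,\omega(c)\,\bd(N)^{-1}\int_{\CO_n^\times/U}\omega(y)\,\bd(y)[\omega^{-1}]\,dy .
\]
By~\eqref{average} for $\chi=\omega^{-1}$, the integral is $\omega(c)\,\omega^{-1}$. Hence
\begin{equation}\label{uniform}
J\omega=\kappa\,\theta(\tau)\,\omega(N)\,\omega(c)^2\,\omega^{-1}.
\end{equation}
In the ramified case $w=J$, and this is (4). In the unramified case $w=J\bd(-\epsilon^{-1})$, which contributes the factor $\omega(-\epsilon^{-1})$. Since $-\epsilon^{-1}N=q^2-\epsilon^{-1}$ and $\tau=\epsilon(q+\sqrt\epsilon^{\,-1})$, we obtain (1) and (3).
\end{proof}

\subsection{1-dimensional analogues}
Replace $\bF$ by a finite field $\mathbf k$ of odd characteristic, so that $\CK$ becomes the local field $\mathbf k(\!(t)\!)$. The proof applies unchanged, with finite sums in place of integrals. The Hilbert symbol is now trivial, $R$ is the ordinary Weil representation of $\SL(2,\mathbf k)$, and we take $\zeta=1$. The index $\gamma(a)$ is a normalized quadratic Gauss sum, so $\gamma(a)^2$ is the quadratic residue symbol $\left(\frac{-1}{\mathbf k}\right)$. Thus Theorem~\ref{main} holds with
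\[
\kappa(c_0,\beta)=\Big(\frac{-1}{\mathbf k}\Big)\,\psi\Big(\frac{\beta^2c_0}{rD}\Big)
\]
for all $c_0$. This is \cite[Proposition 3.7.2]{FK}.

\subsection{Modifications for $\GL(2)$}
Now let $\theta$ be a unitary character of $\CE^\times$ that is not Galois invariant, and let $\mu=\theta|_{\CK^\times}$. The representation $\pi_\theta$ of the preimage of $\bG$ in $\GL(2,\CK)$ has central character $\mu$, and $\omega^{-1}$ in~\eqref{def} is replaced by $\mu\omega^{-1}$.

We use the normalization of \cite[\S3.8]{FK}. Twisting $\pi_\theta$ by $\chi\circ\det$ and $\omega$ by $\chi$, where $\chi(t)=1$, does not change $\Gamma$. As $1+t\CO$ is uniquely $2$-divisible, we may therefore assume that $\mu$ is trivial on $1+t\CO$. Then $\pi_\theta$ is given by the formulas of \S\ref{reps}, with $\CE^\times$ in place of $T$, and $\omega$ is a character of $\CO_n^\times$.

Lemma~\ref{coset} is unaffected. The identity~\eqref{identity} holds in $\GL(2)$, so~\eqref{local} remains true. In the averaging step we now have $J\bd(y)=y\,\bd(y)^{-1}J$, and we apply~\eqref{average} to $\mu\omega^{-1}$, which agrees with $\omega^{-1}$ on $U$. In place of~\eqref{uniform} we get
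\[
J\omega=\kappa\,\theta(\tau/N)\,\omega(N)\,\frac{\omega(c)^2}{\mu(c)}\,\mu\omega^{-1}.
\]
So in Theorem~\ref{main} the factor $\omega(c)^2$ becomes $\omega(c)^2/\mu(c)$, and the factor involving $\theta$ becomes
\[
\theta\bigg(-\frac{q+\sqrt\epsilon^{\,-1}}{q^2-\epsilon^{-1}}\bigg)\quad\text{in (1) and (3)},\qquad
\theta\bigg(\frac{\sqrt{-t}-qt}{1+q^2t}\bigg)\quad\text{in (4)}.
\]
These are the formulas of \cite[\S3.8]{FK}.

\end{document}
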